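\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs, bm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Stability under weighted-volume preserving flows]{Stability of stationary solutions to weighted-volume preserving curvature flows, near and far from the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study weighted-volume preserving curvature flows of hypersurfaces that meet two parallel hyperplanes at right angles. Hartley gave a condition under which the stationary solutions bifurcating from a critical cylinder are stable. His theorem requires the solutions to be close to the cylinder, the weight to be a combination of elementary symmetric functions, and the perturbations to be axially symmetric and weighted-volume preserving. We remove the restrictions on the weight and on the perturbations, for every speed. For a class of flows that contains all the mixed-volume preserving mean curvature flows we also remove the closeness to the cylinder, and obtain a necessary and sufficient condition for stability. In particular, in every dimension, a half period unduloid is stable under a mixed-volume preserving mean curvature flow exactly when the preserved quantity is locally strictly decreasing along the Delaunay family. An example with an oscillatory instability shows that the criterion does not extend to all speeds.
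\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$ and $d>0$. A positive function $\rho$ on $\Sn\times[0,d]$ with $\rho_z=0$ at $z=0,d$ defines a hypersurface $\Omega_\rho=\{(\rho(\omega,z)\omega,z)\}\subset\R^{n+1}$ that meets the hyperplanes $z=0$ and $z=d$ at right angles. We let such hypersurfaces move by the weighted-volume preserving curvature flow
\begin{equation}\label{Flow}
\frac{\partial\bm X}{\partial t}=\left(\bar F-F(\bm\kappa)\right)\bm\nu,\qquad \bar F=\frac{\int F(\bm\kappa)\Xi(\bm\kappa)\,d\mu}{\int\Xi(\bm\kappa)\,d\mu}.
\end{equation}
Here $\bm\nu$ is the outer normal, and the speed $F$ and the weight $\Xi$ are functions of the principal curvatures. We write $F_a$ and $\Xi_a$ for their derivatives with respect to $\kappa_a$, and $E_a$ for the elementary symmetric functions. The stationary solutions are the hypersurfaces on which $F$ is constant.

Along a one-parameter family with normal velocity $\zeta$ we define the \emph{weighted volume} $W$, up to a constant, by
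\[
W'=\int\Xi\,\zeta\,d\mu .
\]
If $\Xi=\sum c_aE_a$, then $W=c_0\Vol+\sum_{a\geq1}\frac{c_a}{a}\int E_{a-1}\,d\mu$ by \cite{Reilly}, and the flow conserves this quantity. The choice $F=H:=E_1$, $\Xi=1$ is the volume preserving mean curvature flow of Huisken \cite{Huisken}. The choices $\Xi=E_b$ give the mixed-volume preserving flows of McCoy \cite{McCoy04,McCoy05}.

The flow between two hyperplanes was introduced by Athanassenas \cite{Ath97} for $F=H$ and $\Xi=1$. Hartley \cite{Hartley13,HartleyPhD} studied the stability of cylinders, and LeCrone \cite{LeCrone} proved that near cylindrical unduloids are unstable when $n=2$. The general flow near a bifurcating cylinder was treated in \cite{Hartley16}. We use the following assumptions on an axially symmetric stationary solution $\Omega$:
\begin{description}
\item[(A1)] $F$ and $\Xi$ are smooth and symmetric near the curvature vectors of $\Omega$;
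\item[(A2)] $F_a>0$ on $\Omega$ for $a=1,\ldots,n$;
\item[(A3)] $\int_\Omega\Xi\,d\mu>0$.
\end{description}
Suppose that they hold on the cylinder of radius $R$. For $x$ and $k$ near $1/R$, define $\gamma(x,k)$ near $0$ and $\beta(k)$ by
\[
F(x,\ldots,x,\gamma(x,k))=F(k,\ldots,k,0),\qquad \beta(k)=-\gamma_x(k,k)=\frac{(n-1)F_1}{F_n}(k,\ldots,k,0).
\]
The radius $R$ is \emph{critical} if $k^2\beta(k)=\pi^2/d^2$ at $k=1/R$. With everything evaluated on the cylinder, put
\[
\gamma_2=\frac{k\gamma_{xx}}{2\beta},\qquad \gamma_3=\frac{k^2\gamma_{xxx}}{6\beta},\qquad \Lambda=2+\frac{k\beta'}{\beta},\qquad \chi=\frac{k\left(\beta\Xi_n-(n-1)\Xi_1\right)}{\Xi},
\]
\begin{equation}\label{defS}
\sS=3\Lambda(n+1-\beta-2\gamma_2+\chi)-\left(\beta^2-8\beta+1+2(\beta-1)\gamma_2+10\gamma_2^2+9\gamma_3\right).
\end{equation}
Two further assumptions are made in \cite{Hartley16}:
\begin{description}
\item[(A4)] $\Xi$ is a linear combination of $E_0,\ldots,E_n$;
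\item[(A5)] $k^2\beta(k)-\pi^2/d^2$ changes sign strictly at $k=1/R$.
\end{description}
In our notation (see Remark \ref{RemCompare}) the main theorem of that paper reads as follows.

\begin{theorem}[\cite{Hartley16}]\label{ThmHartley}
Assume \textup{(A1)--(A5)} on a critical cylinder. Then a continuous family of stationary solutions bifurcates from it. If $\sS<0$, the members close to the cylinder attract all small axially symmetric perturbations that have the same weighted volume.
\end{theorem}

More is known when $F=H$ and $\Xi=1$. Then (\ref{Flow}) is a gradient flow and one can study the second variation of area. In this variational sense all unduloids are unstable for $n=2$ \cite{Ath87,Vogel}, and indeed for $n\leq7$, while stable ones exist for $n\geq9$ \cite{PR}. The two ends of the family are treated in \cite{LXX}. Hartley \cite{Hartley18} showed that variational stability is decided by the monotonicity of the volume, under two unproved conditions on the critical points of the volume. Koiso and Miyamoto \cite{KM} observed the same rule numerically. For other speeds and weights the linearised flow is in general not self-adjoint, and we know of no stability result for non-cylindrical solutions beyond Theorem \ref{ThmHartley}.

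We measure distances in the little-H\"older space $h^{2,\alpha}$, $0<\alpha<1$, and place no restriction on the perturbations. We call $\Omega$ \emph{stable} if the solutions that start sufficiently close to it exist for all time, stay in any prescribed neighbourhood of it, and converge to translates of axially symmetric stationary solutions. It is \emph{exponentially stable} if the convergence is exponential. It is \emph{unstable} if axially symmetric solutions that start arbitrarily close to it can leave a fixed neighbourhood.

\begin{theorem}\label{ThmLocal}
Assume only \textup{(A1)--(A3)} on a critical cylinder.
\begin{enumerate}
\item Every solution that remains sufficiently close to the cylinder converges to a translate of an axially symmetric stationary solution.
\item If $\sS<0$, then the cylinder is stable and all non-cylindrical stationary solutions near it are exponentially stable. If $\sS>0$, then the cylinder and all these solutions are unstable.
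\item If $\sS\neq0$ and \textup{(A5)} holds, then up to translation these solutions form a continuous curve through the cylinder.
\end{enumerate}
\end{theorem}

Our main result concerns solutions that need not be close to a cylinder. Let $\Omega$ be an axially symmetric stationary solution, with rotational curvatures $\kappa_1=\ldots=\kappa_{n-1}$ and with $F=c_*$ on $\Omega$. Let $\lambda_0>\lambda_1>\ldots$ be the Neumann eigenvalues of the linearisation of $-F$ on axially symmetric normal variations. One always has $\lambda_0>0$. For a monotone profile, $\lambda_1$ has the sign of the derivative of the period with respect to the neck radius at fixed $F$ (Lemma \ref{LemPeriod}). If $\lambda_1<0$, the implicit function theorem places $\Omega$ in a family of stationary solutions parametrised by the value $c$ of $F$. We write $W(c)$ for their weighted volume. We need one structural condition:
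\begin{description}
\item[(B)] from the neck to the bulge, $\sum_aF_a\kappa_a^2$ is non-increasing and not constant, and $\rho^n(\kappa_1-\kappa_n)F_n\,\Xi$ is non-decreasing.
\end{description}

\begin{theorem}\label{ThmGlobal}
Let $\Omega$ be a non-cylindrical, axially symmetric stationary solution satisfying \textup{(A1)--(A3)}. If its profile is not monotone, then $\Omega$ is unstable. If its profile is monotone and \textup{(B)} holds, then:
\begin{enumerate}
\item $\Omega$ is unstable if $\lambda_1\geq0$;
\item $\Omega$ is unstable if $\lambda_1<0$ and $W$ is non-decreasing on an interval with endpoint $c_*$;
\item $\Omega$ is stable if $\lambda_1<0$ and $W$ is strictly decreasing near $c_*$, and exponentially stable if moreover $W'(c_*)<0$.
\end{enumerate}
For real analytic $F$ and $\Xi$ these cases are exhaustive.
\end{theorem}

\begin{corollary}\label{CorQuot}
Let $F=\Phi(E_k/E_l)$, where $0\leq l<k\leq n-1$ and $\Phi$ is smooth with $\Phi'>0$. Let $\Xi=\sum_{a=0}^{n-1}c_aE_a\neq0$, where $c_a\geq0$ for all $a$ and $c_a=0$ for $l<a<k$. Then \textup{(A1)--(A3)} hold on every non-cylindrical, axially symmetric stationary solution, and \textup{(B)} holds whenever the profile is monotone. Hence Theorem \ref{ThmGlobal} applies to all of these solutions.
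\end{corollary}

For $F=H$ the condition on $\lambda_1$ is redundant. The stationary solutions with increasing profile are then the unduloids $\cU_s$, where $s=\frac{\rho(d)-\rho(0)}{\rho(d)+\rho(0)}\in(0,1)$. They run from the critical cylinder to a hemisphere.

\begin{theorem}\label{ThmMCF}
Let $F=H$ and $\Xi=\sum_{a=0}^{n-1}c_aE_a\neq0$ with all $c_a\geq0$. For every $n\geq2$ and every $s_0\in(0,1)$, the unduloid $\cU_{s_0}$ is stable if $s\mapsto W(\cU_s)$ is strictly decreasing near $s_0$, and unstable otherwise. It is exponentially stable if this function has negative derivative at $s_0$.
\end{theorem}

\begin{corollary}\label{CorMixed}
Let $S_b$ be the set of $s$ for which $\cU_s$ is stable under the flow with $F=H$ and $\Xi=E_b$. Then $S_0=S_1\supset S_2\supset\ldots\supset S_{n-1}$. All these sets are empty if $n\leq7$. If $n\geq20$, then $S_{n-2}$ contains an interval.
\end{corollary}

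One would like to have Theorem \ref{ThmGlobal} without (B). That statement is false, even for volume preserving flows.

\begin{theorem}\label{ThmExample}
Let $n\geq2$ and $\Xi=1$. There are a width $d$, a speed $F$ and a stationary solution $\Omega$ with monotone profile such that \textup{(A1)--(A3)} hold, $\lambda_1<0$ and $W'(c_*)<0$, but $\Omega$ is unstable. The linearised flow has a pair of non-real eigenvalues with positive real part.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Under (A4), in the exponentially stable cases above, a perturbation with the same weighted volume as $\Omega$ converges to a translate of $\Omega$ itself (Lemma \ref{LemReduce}). If the perturbation is axially symmetric there is no translation. So Theorem \ref{ThmLocal} contains the stability assertion of Theorem \ref{ThmHartley}.
\item For $F=H$ and $\Xi=E_b$ we have $\sS=\frac{6b(b-1)}{n-b}-(n^2-10n-2)$. If $n\geq20$ and $n-5\leq b\leq n-2$, this is positive. In these cases the stable unduloids of Corollary \ref{CorMixed} cannot be found by bifurcation analysis at the cylinder.
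\item The criterion of Theorem \ref{ThmGlobal} has the same form as Vogel's criterion \cite{Vogel} for the second variation of area. The difficulty here is to control the non-real eigenvalues. Rank one nonlocal terms are known to produce such eigenvalues in scalar parabolic equations \cite{FP,Freitas}.
\item We do not locate the turning points of $W$. When (B) fails far from the cylinder, we only reduce the problem to the spectrum of an operator on an interval.
\end{enumerate}
\end{remark}

Section \ref{SecRed} reduces the flow to an axially symmetric centre manifold and constructs a conserved quantity on it for an arbitrary weight. Sections \ref{SecLocal} and \ref{SecGlobal} prove Theorems \ref{ThmLocal} and \ref{ThmGlobal}. The mixed-volume preserving flows are treated in Section \ref{SecMixed}, and Theorem \ref{ThmExample} is proved in Section \ref{SecExample}. The appendix proves a monotonicity property of unduloids that is used in Section \ref{SecMixed}. It is equivalent to a conjecture made in \cite{Hartley18}.

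\section{Reducing the Equation}\label{SecRed}

Let $\Omega=\Omega_{\rho_0}$ be an axially symmetric stationary solution satisfying (A1)--(A3). As in \cite{Hartley16}, we reflect in the two hyperplanes and regard all functions as even functions on $\Sn\times\R/2d\mathbb Z$. By (A2) the equation $F=c_*$ can be solved locally for $\rho_{zz}$, so $\rho_0$ is smooth. The flow becomes
\[
\rho_t=G(\rho):=v\,(\bar F-F),\qquad v=\left(1+\rho_z^2+\rho^{-2}|\nabla\rho|^2\right)^{1/2},
\]
where $\nabla$ is the gradient on $\Sn$. The map $G$ is smooth from a neighbourhood of $\rho_0$ in $h^{2,\alpha}$ to $h^{0,\alpha}$. Since $d\mu=v\rho^{n-1}\,d\omega\,dz$, the one-form
\begin{equation}\label{OneForm}
\vartheta_\rho(u)=\int_0^d\!\!\int_{\Sn}\Xi\,\rho^{n-1}u\,d\omega\,dz\qquad\text{satisfies}\qquad\vartheta_\rho(G(\rho))=0 .
\end{equation}
Along any family, $W'$ is the value of $\vartheta$ on the derivative of $\rho$.

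Parametrise the profile $(r,z)$ of $\Omega$ by arc length $\sigma\in[0,\ell]$. Put $\phi=r'$, $y=z'>0$ and $\delta=\kappa_1-\kappa_n$. Then $\kappa_1=y/r$ and $y'=\kappa_n\phi$. Together with the derivative of the equation $F=c_*$, this gives
\begin{equation}\label{Codazzi}
\kappa_1'=-\frac{\delta\phi}{r},\qquad (r\delta)'=-\frac{(n-1)F_1}{F_n}\,\delta\phi .
\end{equation}
The second equation is linear in $\delta$, and $\delta>0$ where $r$ is smallest. Hence $\delta>0$ everywhere.

A normal variation $f$ changes $F$ at the rate $-(L+F_1r^{-2}\Delta_{\Sn})f$, where
\[
Lf=F_nf''+(n-1)F_1\frac{\phi}{r}f'+qf,\qquad q=\sum_aF_a\kappa_a^2>0 .
\]
We always impose Neumann conditions on $L$ unless stated otherwise. By (\ref{Codazzi}),
\[
Lf=\frac1w(pf')'+qf,\qquad w=\frac{\mathrm{const}}{r\delta F_n},\qquad p=F_nw .
\]
Thus $L$ is self-adjoint for $\ip fg=\int_0^\ell fg\,w\,d\sigma$, and we normalise $w$ by $\ip11=1$. The eigenvalues of $L$ are the $\lambda_j$, and $\lambda_0\geq\ip1q>0$. Let $\xi$ be the positive multiple of $r^n\delta F_n\Xi$ with $\ip\xi1=1$. Then $\ip\xi f=\int\Xi f\,d\mu/\int\Xi\,d\mu$. Define
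\[
\cA f=Lf-\ip\xi{Lf}.
\]
The range of $\cA$ lies in $\xi^\perp$, and we write $\cA_0$ for the restriction of $\cA$ to $\xi^\perp$.

We next remove the translations. If $\Omega_\rho$ is translated with velocity $\bm a\in\R^n$, then $\rho_t=\bm a\cdot(\omega-\nabla\rho/\rho)$. Call a function $u$ \emph{centred} if $\int u\,\omega\,d\omega\,dz=0$. The matrix $\int(\omega-\nabla\rho/\rho)\otimes\omega\,d\omega\,dz$ is invertible for $\rho$ near $\rho_0$. Hence every such $\Omega_\rho$ has a unique nearby centred translate. Moreover, there is a unique $\bm a(\rho)$, depending smoothly on $\rho$, such that
\[
\bar G(\rho)=G(\rho)-\bm a(\rho)\cdot(\omega-\nabla\rho/\rho)
\]
is centred. If $\rho$ is a centred solution of
\begin{equation}\label{RedFlow}
\rho_t=\bar G(\rho),
\end{equation}
then $\Omega_{\rho(t)}+\int_0^t\bm a(\rho)\,dt$ solves (\ref{Flow}). By uniqueness, every solution near $\Omega$ is a translate of one of these. Note that $\bm a$ vanishes on axially symmetric functions.

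The operator $D\bar G(\rho_0)$ is the sum of an elliptic operator and a finite rank operator. The latter is bounded on $C^0$, as one sees by integrating by parts. So $D\bar G(\rho_0)$ is sectorial on the little-H\"older spaces of centred functions, and it has compact resolvent. It commutes with $O(n)$, so we may study it on each space of spherical harmonics separately.

\begin{lemma}\label{LemModes}
On axially symmetric functions, $D\bar G(\rho_0)$ is conjugate to $\cA$. On the centred functions belonging to spherical harmonics of degree $j\geq1$, all its eigenvalues are negative.
\end{lemma}

\begin{proof}
A radial variation $u$ corresponds to the normal variation $f=yu$. Since $F$ is constant on $\Omega$, the variation of $\bar F$ is the weighted mean of the variation of $F$. This proves the first claim.

In degree $j\geq1$ the weighted mean vanishes, so $DG(\rho_0)$ is conjugate to the self-adjoint operator $L_j=L-j(j+n-2)F_1r^{-2}$. Translation invariance gives $L_1y=0$. As $y>0$, the top eigenvalue of $L_1$ is $0$, and it is simple. It follows that $L_j<0$ for $j\geq2$, and in these degrees $D\bar G(\rho_0)=DG(\rho_0)$. In degree one, $D\bar G(\rho_0)$ is the operator induced by $DG(\rho_0)$ on the quotient by its kernel $\{\bm a\cdot\omega\}$. Its eigenvalues are therefore the negative eigenvalues of $L_1$.
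\end{proof}

We use the following facts about fully nonlinear parabolic equations such as (\ref{RedFlow}); see \cite[Theorems 9.1.3 and 9.2.2, Proposition 9.2.4]{Lunardi}. Centre manifolds were applied to constrained curvature flows in \cite{ES,Hartley13}.
\begin{itemize}
\item An equilibrium is unstable if the linearisation has an eigenvalue with positive real part.
\item Suppose that $0$ is the only eigenvalue with $\re\lambda\geq0$. Then there is a locally invariant manifold $\cM$, of any prescribed finite smoothness, which is a graph over the generalised kernel and is tangent to it at $\rho_0$. For each $\rho(0)$ near $\rho_0$ there is a solution $\tilde\rho$ on $\cM$ with the following property. As long as $\tilde\rho$ stays in a fixed neighbourhood of $\rho_0$, the solution $\rho$ exists and
\begin{equation}\label{Shadow}
\|\rho(t)-\tilde\rho(t)\|_{h^{2,\alpha}}\leq Ce^{-\epsilon t}\|\rho(0)-\rho_0\|_{h^{2,\alpha}} .
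\end{equation}
In particular, $\cM$ contains all equilibria near $\rho_0$.
\end{itemize}
The graph is the unique fixed point of a contraction. So, if the cut-off in its construction is chosen symmetric, it inherits the orthogonal symmetries of the equation that fix $\rho_0$.

\begin{lemma}\label{LemReduce}
\begin{enumerate}
\item If $\cA_0$ has an eigenvalue with positive real part, then $\Omega$ is unstable.
\item If all eigenvalues of $\cA_0$ have negative real part, then $\Omega$ is exponentially stable. Under \textup{(A4)} the limit is determined, up to translation, by the weighted volume.
\item Suppose that $0$ is an algebraically simple eigenvalue of $\cA_0$ and that all the others have negative real part. Then $\cM$ is a surface of axially symmetric functions. It has coordinates $(I,x)$ in which $dI$ is a positive multiple of $\vartheta$ and the flow is
\begin{equation}\label{Planar}
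\dot I=0,\qquad\dot x=g(I,x).
\end{equation}
Every solution of \textup{(\ref{Flow})} that stays close to $\Omega$ converges to a translate of an equilibrium on $\cM$. If $\rho_0$ is Lyapunov stable for \textup{(\ref{Planar})}, then $\Omega$ is stable. Otherwise it is unstable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the first fact in the space of axially symmetric functions.

In cases (2) and (3), Lemma \ref{LemModes} shows that $\cM$ exists and that $O(n)$ acts trivially on the generalised kernel. Hence $\cM$ consists of axially symmetric functions, and $\bar G=G$ on $\cM$. The spectral complement of the generalised kernel of $\cA$ lies in the range of $\cA$, and so in $\xi^\perp$. Thus the generalised kernel is not contained in $\xi^\perp$, and it meets $\xi^\perp$ in the generalised kernel of $\cA_0$. It follows that $\cM$ has dimension one in case (2) and two in case (3), and that the restriction of $\vartheta$ to $\cM$ has no zeros near $\rho_0$.

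In case (2), (\ref{OneForm}) now forces $G=0$ on $\cM$. Under (A4) we have $\vartheta=dW$, so $W$ is injective on $\cM$ near $\rho_0$.

In case (3) we use that a one-form without zeros on a surface has a local integrating factor. This gives $I$, and (\ref{OneForm}) gives $\dot I=0$. Each solution of (\ref{Planar}) is monotone in $x$, so it converges if it stays near $\rho_0$.

By (\ref{Shadow}), stability and convergence pass from $\cM$ to (\ref{RedFlow}). Since $\bm a(\tilde\rho)=0$, we also have $|\bm a(\rho(t))|\leq Ce^{-\epsilon t}\|\rho(0)-\rho_0\|_{h^{2,\alpha}}$. So the translation $\int_0^t\bm a\,dt$ is small and converges exponentially. Translations act continuously on radial functions in $h^{2,\alpha}$, and the action is Lipschitz at smooth functions. Hence the conclusions pass to (\ref{Flow}).
\end{proof}

The function $I$ takes the place of the conserved weighted volume used in \cite{LeCrone,Hartley16}. This is why (A4) is not needed.

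\section{Near Cylindrical Stationary Solutions}\label{SecLocal}

Put $\tau=\pi z/d$. On the cylinder of radius $1/k$ we have $\cA1=0$ and
\begin{equation}\label{CylSpec}
\cA\cos j\tau=F_n\left(k^2\beta(k)-j^2\pi^2/d^2\right)\cos j\tau,\qquad j\geq1 .
\end{equation}
So Lemma \ref{LemReduce}(3) applies at a critical radius $R$, and $\cM$ is a graph over the span of $1$ and $\cos\tau$. As the second coordinate we take $s=\frac{2}{Rd}\int_0^d\rho\cos\tau\,dz$. The curve $s=0$ consists of cylinders, and we normalise $I$ to equal the radius there. The reflection $z\mapsto d-z$ preserves $\cM$ and $\vartheta$, so it acts by $(I,s)\mapsto(I,-s)$. Therefore
\[
\dot s=g(I,s)=s\,\Gamma(I,s^2)
\]
with $\Gamma$ of class $C^1$ and $\Gamma(R,0)=0$.

\begin{lemma}\label{LemCubic}
The derivative $g_3=\partial_2\Gamma(R,0)$ equals $\beta F_n\sS/(12R^2)$.
\end{lemma}

\begin{proof}
Let $\rho(s)$ parametrise the curve $I=R$, and define $k(s)$ by $F(k,\ldots,k,0)=\bar F$. By symmetry, $k=R^{-1}(1+k_2s^2)+O(s^4)$ for some $k_2$. Write
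\[
k\rho=1+u,\qquad u=s\cos\tau+s^2u_2+s^3u_3+O(s^4).
\]
By the definition of $s$, the function $u_2$ has no $\cos\tau$ component.

We have $\rho_t=Rg_3s^3\cos\tau+O(s^4)$ and $F-\bar F=(F_n+O(s))(\kappa_n-\gamma(\kappa_1,k))$. Since $\kappa_n=-\rho_{zz}/v^3$, the flow equation gives
\begin{equation}\label{LeafEq}
\rho_{zz}+v^3\gamma(\kappa_1,k)=\frac{Rg_3}{F_n}s^3\cos\tau+O(s^4).
\end{equation}
Put $X=\kappa_1/k-1$. Up to errors $O(s^4)$,
\begin{gather*}
v^2=1+\beta u_\tau^2,\qquad X=-u+u^2-u^3-\tfrac\beta2(1-u)u_\tau^2,\\
\gamma(\kappa_1,k)=k\beta(k)\left(-X+\gamma_2X^2+\gamma_3X^3\right),\qquad\frac{\pi^2}{d^2k^2\beta(k)}=1-\Lambda k_2s^2 .
\end{gather*}
Dividing (\ref{LeafEq}) by $k\beta(k)$, we obtain
\begin{multline*}
(1-\Lambda k_2s^2)u_{\tau\tau}+u-(1-\gamma_2)u^2+\tfrac\beta2u_\tau^2\\
+(1-2\gamma_2-\gamma_3)u^3+\beta(1+\gamma_2)uu_\tau^2=\frac{R^2g_3}{\beta F_n}s^3\cos\tau+O(s^4).
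\end{multline*}
The terms of order $s^2$ give $u_2=m_0+m_2\cos2\tau$, where
\[
m_0=\frac{2-2\gamma_2-\beta}{4},\qquad m_2=-\frac{2-2\gamma_2+\beta}{12}.
\]
The coefficient of $s^3\cos\tau$ then gives
\begin{align*}
\frac{R^2g_3}{\beta F_n}&=\Lambda k_2-(1-\gamma_2)(2m_0+m_2)+\beta m_2+\tfrac34(1-2\gamma_2-\gamma_3)+\tfrac\beta4(1+\gamma_2)\\
&=\Lambda k_2-\tfrac1{12}\left(\beta^2-8\beta+1+2(\beta-1)\gamma_2+10\gamma_2^2+9\gamma_3\right).
\end{align*}
Finally, $\vartheta(\partial_s\rho)=0$ because $I$ is constant. Up to constant factors and errors $O(s^2)$,
\[
\Xi\rho^{n-1}=1+(n-1+\chi)s\cos\tau,\qquad\partial_s\rho=\cos\tau+2s(u_2-k_2).
\]
Hence $4k_2=4m_0+n-1+\chi=n+1-\beta-2\gamma_2+\chi$, and the claim follows from (\ref{defS}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLocal}]
Part (1) is contained in Lemma \ref{LemReduce}(3). In particular, every stationary solution near the cylinder is a translate of an equilibrium on $\cM$.

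By perturbation theory there is $\epsilon>0$ such that, at each such equilibrium, $D\bar G$ has exactly two eigenvalues with $\re\lambda>-\epsilon$, counted with multiplicity. The tangent plane of $\cM$ is invariant, so these eigenvalues are $0$ and $g_s$. Thus $g_s$ is the only eigenvalue of $\cA_0$ in that half plane. At a non-cylindrical equilibrium we have $s\neq0$ and $\Gamma=0$, so $g_s=2s^2\partial_2\Gamma$. If $\sS\neq0$, this has the sign of $\sS$, and Lemma \ref{LemReduce}(1) or (2) applies.

For the cylinder itself, note that $g(R,s)=g_3s^3+o(s^3)$. If $\sS>0$, solutions on the line $I=R$ move away from $s=0$. If $\sS<0$, each small interval $|s|\leq s_1$ is forward invariant for all $I$ close enough to $R$. This proves (2).

If $\sS\neq0$, the equation $\Gamma(I,s^2)=0$ has a small solution $s^2>0$ exactly when $\sS\,\Gamma(I,0)<0$. That solution is unique, depends continuously on $I$, and tends to zero as $I\to R$. Now $\Gamma(I,0)$ is the eigenvalue (\ref{CylSpec}) with $j=1$ and $k=1/I$. So (A5) gives (3).
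\end{proof}

\begin{remark}\label{RemCompare}
Let $\tilde F(x_1,x_2)=F(x_1,\ldots,x_1,x_2)$ and $\partial=\partial_1-\beta\partial_2$, with $\beta$ frozen at its value on the cylinder. Implicit differentiation gives
\[
F_n\gamma_{xx}=-\partial^2\tilde F,\qquad F_n\gamma_{xxx}=-\partial^3\tilde F-3\gamma_{xx}\,\partial\partial_2\tilde F .
\]
Substituting these into (\ref{defS}) shows that, under (A4), the quantity required to be negative in the main theorem of \cite{Hartley16} is $2F_1\sS/(n-1)^2$.
\end{remark}

\section{Stationary Solutions of Arbitrary Amplitude}\label{SecGlobal}

Let $\Omega$ be as in Theorem \ref{ThmGlobal}. Differentiating $F=c_*$ gives a third order equation for $\rho_0(z)$ that can be solved for the highest derivative and is invariant under $z\mapsto-z$. By uniqueness, $\rho_0$ is symmetric about each critical point, and each critical point is non-degenerate. So the profile consists of finitely many congruent, strictly monotone arcs. Invariance under translation in $z$ shows that $\phi$ solves the differential equation $L\phi=0$. We write
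\[
Q(f)=\int_0^\ell\left(qwf^2-pf'^2\right)d\sigma
\]
for the quadratic form of $L$.

\begin{lemma}\label{LemMulti}
If there are at least two arcs, then $\cA_0$ has a positive eigenvalue.
\end{lemma}

\begin{proof}
Let $Z$ be the space of functions that are even about every critical point of the profile. Both $Z$ and $Z^\perp$ are invariant under $L$, and $\xi\in Z$. Let $f$ equal $\phi$ on the first two arcs and $0$ elsewhere. Then $f\in H^1\cap Z^\perp$ and $Q(f)=0$. Since $f'(0)\neq0$, the function $f$ is not a Neumann eigenfunction. So the top eigenvalue of $L$ on $Z^\perp$ is positive. Its eigenfunction is orthogonal to $\xi$, and hence is an eigenfunction of $\cA_0$.
\end{proof}

From now on the profile is increasing. Then $\phi>0$ on $(0,\ell)$, so the top Dirichlet eigenvalue of $L$ is $0$.

\begin{lemma}\label{LemPeriod}
Let $LJ=0$, $J(0)=1$ and $J'(0)=0$. Then $\lambda_1$ has the sign of $J'(\ell)$. This is also the sign of the derivative of the half period with respect to the neck radius, when the value of $F$ is fixed.
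\end{lemma}

\begin{proof}
By Sturm separation with $\phi$, the function $J$ has exactly one zero in $[0,\ell]$, and this zero is interior. So its Pr\"ufer angle, which starts at $\pi/2$, ends in $(\pi,2\pi)$. The final angle for the equation $Lf=\lambda f$ decreases strictly with $\lambda$ and equals $3\pi/2$ at $\lambda=\lambda_1$. This proves the first claim.

The function $J$ is the normal velocity of the family in the second claim. If $\dot d$ is the derivative of the half period, then differentiating $\rho_z(d)=0$ gives $J'(\ell)=-\rho_{zz}(d)\,\dot d$. Here $\rho_{zz}(d)<0$.
\end{proof}

For the rest of the section assume (B). Thus $q$ is non-increasing and not constant, and $\xi$ is non-decreasing. We say that $f$ \emph{crosses upwards} if, for some $\sigma_0$, we have $f\leq0$ on $[0,\sigma_0)$ and $f\geq0$ on $(\sigma_0,\ell]$. If $f$ crosses upwards, $\ip1f=0$, and $g$ is continuous and non-decreasing, then
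\begin{equation}\label{Cross}
\ip gf=\ip{g-g(\sigma_0)}f\geq0 .
\end{equation}
The inequality is strict if $g$ is not constant and $f$ is continuous and vanishes on no interval.

Let $Pf=f-\ip1f$ and $\psi=-Pq$. Let $\cB=PL$, acting on $1^\perp$. This operator is self-adjoint, and we denote its top eigenvalue by $\lambda_{\cB}$. The map $P:\xi^\perp\to1^\perp$ has inverse $f\mapsto f-\ip\xi f$, and
\begin{equation}\label{RankOne}
P\cA_0P^{-1}f=\cB f+\ip\xi f\,\psi .
\end{equation}
The next lemma is the key step. It implies that the rank one term in (\ref{RankOne}) acts as a positive feedback. The first half of its proof is a form of the classical total positivity of one-dimensional diffusions \cite{Karlin}.

\begin{lemma}\label{LemKey}
For every $t\geq0$, the function $e^{t\cB}\psi$ crosses upwards.
\end{lemma}

\begin{proof}
All the data extend to smooth even periodic functions, so the solutions below are smooth up to $t=0$. Let $K(t)=e^{tL}1>0$ and $U=K_t/K$. Then
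\[
U_t=\frac{(pK^2U')'}{wK^2},\qquad U'=0\ \text{ at }\sigma=0,\ell,\qquad U|_{t=0}=q .
\]
The maximum principle, applied to $U'$, gives $U'\leq0$. Hence, for $t_1\leq t$, the ratio $K(t_1)/K(t)=\exp(-\int_{t_1}^tU)$ is non-decreasing in $\sigma$.

The function $f(t)=e^{t\cB}\psi$ solves $f_t=Lf+c(t)$, where
\[
c(t)=-\ip1{Lf}=-\ip qf=\ip\psi{e^{t\cB}\psi}\geq0
\]
because $\cB$ is self-adjoint. We have $e^{tL}\psi=\ip1qK-K_t$, so Duhamel's formula gives
\[
\frac{f(t)}{K(t)}=\ip1q-U(t)+\int_0^tc(t-t_1)\frac{K(t_1)}{K(t)}\,dt_1 .
\]
Every term on the right is non-decreasing in $\sigma$.
\end{proof}

For $\lambda\in(\lambda_1,\lambda_0)$ put $\zeta_\lambda=(\lambda-L)^{-1}1$.

\begin{lemma}\label{LemLeading}
The operator $\cA_0$ has a real, algebraically simple eigenvalue $\lambda_*$ with $\lambda_*\geq\lambda_{\cB}>\lambda_1$, and all its other eigenvalues have smaller real part. If $\lambda_1<0$, then $\lambda_*$ has the sign of $\ip\xi{\zeta_0}$. If in addition $\lambda_*=0$, then $\partial_\lambda\ip\xi{\zeta_\lambda}<0$ at $\lambda=0$.
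\end{lemma}

\begin{proof}
\emph{Step 1: the operator $\cB$.} Let $e_j$ be orthonormal eigenfunctions of $L$, and put
\[
m(\lambda)=\ip1{\zeta_\lambda}=\sum_j\frac{\ip1{e_j}^2}{\lambda-\lambda_j}.
\]
We have $\ip1{e_0}\neq0$ because $e_0$ has no zeros. If $\ip1{e_1}=0$, then $\ip q{e_1}=\lambda_1\ip1{e_1}=0$. This contradicts the strict form of (\ref{Cross}), since $e_1$ has exactly one zero. So $m'<0$ on $(\lambda_1,\lambda_0)$, and $m$ decreases there from $+\infty$ to $-\infty$.

At the zero of $m$, the function $\zeta_\lambda$ is an eigenfunction of $\cB$. By the min-max principle, $\cB$ has at most one eigenvalue above $\lambda_1$, counted with multiplicity. So this zero is $\lambda_{\cB}$, and it is a simple eigenvalue. Its eigenfunction $f_*=\zeta_{\lambda_{\cB}}$ satisfies $Lf_*=\lambda_{\cB}f_*-1$. Therefore $f_*$ vanishes on no interval, and $\ip\psi{f_*}=-\ip1{Lf_*}=1$. It follows that $e^{-\lambda_{\cB}t}e^{t\cB}\psi\to f_*/\ip{f_*}{f_*}$. By Lemma \ref{LemKey}, $f_*$ crosses upwards.

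If $\xi$ is constant, then $\cA_0=\cB$ and $\ip\xi{\zeta_\lambda}=m(\lambda)$, so the lemma is proved. From now on $\xi$ is not constant.

\emph{Step 2: the leading eigenvalue.} Put $T(t)=\ip\xi{e^{t\cB}\psi}$. By Lemma \ref{LemKey} and (\ref{Cross}), $T\geq0$. By Step 1, $e^{-\lambda_{\cB}t}T(t)$ has a positive limit. For $\re\lambda>\lambda_{\cB}$ let
\[
\hat T(\lambda)=\int_0^\infty e^{-\lambda t}T(t)\,dt=\ip\xi{(\lambda-\cB)^{-1}\psi},
\]
where the pairing is extended bilinearly. By (\ref{RankOne}), $1-\hat T$ is the perturbation determinant. So the eigenvalues of $\cA_0$ in this half plane are the zeros of $1-\hat T$, with the same multiplicities.

On $(\lambda_{\cB},\infty)$ we have $\hat T'<0$, and $\hat T$ decreases from $+\infty$ to $0$. Hence there is exactly one real zero $\lambda_*>\lambda_{\cB}$, and it is simple. If $\re\lambda\geq\lambda_*$ and $\lambda\neq\lambda_*$, then $|\hat T(\lambda)|<\hat T(\lambda_*)=1$. This proves the first assertion.

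\emph{Step 3: its sign.} Let $\lambda_1<0$. For $\lambda\in(\lambda_{\cB},\lambda_0)$, the function $1-\zeta_\lambda/m(\lambda)$ lies in $1^\perp$ and is mapped to $\psi$ by $\lambda-\cB$. Thus
\[
\ip\xi{\zeta_\lambda}=m(\lambda)\left(1-\hat T(\lambda)\right),\qquad m(\lambda)<0 .
\]
If $\lambda_{\cB}<0$, both remaining assertions follow from this identity near $\lambda=0$.

If $\lambda_{\cB}\geq0$, then $\lambda_*>0$ and $m(0)\geq0$, and we must show that $\ip\xi{\zeta_0}>0$. The function $f=P\zeta_0$ satisfies $Lf=-1-m(0)q<0$. So, for each component $O$ of $\{f<0\}$,
\[
Q(f1_O)=\int_Of\,Lf\,w\,d\sigma>0 .
\]
Since $\lambda_1<0$, there is only one component. Since the top Dirichlet eigenvalue is $0$, this component contains an endpoint of $[0,\ell]$. Hence $f$ or $-f$ crosses upwards. Now $\ip{-q}{-f}=\ip1{Lf}<0$, so (\ref{Cross}) excludes $-f$. Finally, $f$ vanishes on no interval, and so $\ip\xi{\zeta_0}=m(0)+\ip\xi f>0$.
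\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGlobal}]
Profiles that are not monotone are covered by Lemmas \ref{LemMulti} and \ref{LemReduce}(1). If $\lambda_1\geq0$, then $\lambda_*>0$ and $\Omega$ is unstable.

Let $\lambda_1<0$. The normal velocity of the family parametrised by $c$ solves $L\zeta=-1$, so it equals $\zeta_0$. Thus $W'(c_*)$ has the sign of $\lambda_*$. If $W'(c_*)\neq0$, the result follows from Lemma \ref{LemReduce}(1) or (2).

If $W'(c_*)=0$, then Lemma \ref{LemReduce}(3) applies. Place $\Omega$ at the origin of the coordinates $(I,x)$, and identify tangent vectors with normal variations. We have $dI(\zeta_0)=0$, and we may assume that $dx(\zeta_0)>0$. The function $\eta=\partial_\lambda\zeta_\lambda|_{\lambda=0}$ solves $L\eta=\zeta_0$. Therefore $\cA\eta=\zeta_0$ and $\cA\zeta_0=0$, while $dI(\eta)<0$ by Lemma \ref{LemLeading}. Comparing with the linearisation of (\ref{Planar}), we find $g_x(0,0)=0$ and $g_I(0,0)<0$.

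So the equilibria form a graph $I=I_0(x)$, and $g$ has the sign of $I_0(x)-I$. This graph is the family parametrised by $c$, and $x$ increases with $c$. Since $dI$ is a positive multiple of $\vartheta$, the derivative $I_0'$ has the sign of $W'$.

If $W$ is strictly decreasing near $c_*$, then $I_0(-x_1)>0>I_0(x_1)$ for all small $x_1>0$. So $[-x_1,x_1]$ is forward invariant when $|I|$ is small, and $\Omega$ is stable. If $W$ is non-decreasing to the right of $c_*$, then $I_0\geq0$ on some interval $[0,x_1]$. The solution starting at $(I,0)$ then reaches $x_1$ for every small $I<0$, and $\Omega$ is unstable. The left side is handled in the same way with $I>0$.

If $F$ and $\Xi$ are analytic, so is $W$. Then $W'$ either vanishes identically or has a fixed sign on each side of $c_*$, so one of the listed cases occurs.
\end{proof}

\section{Mixed-Volume Preserving Flows}\label{SecMixed}

Put $H_a=E_a/\binom na$ and $\varepsilon=\delta/(n\kappa_1)$. On an axially symmetric hypersurface,
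\begin{equation}\label{Ha}
H_a=\kappa_1^a(1-a\varepsilon),\qquad\delta\,\frac{\partial H_a}{\partial\kappa_n}=\kappa_1^a-H_a,\qquad(r^n\kappa_1^a)'=nr^{n-1}\phi H_a .
\end{equation}
Write $\phi=\sin\theta$ and $y=\cos\theta$, so that $\kappa_n=-\theta'$. For $0\leq a\leq n-1$, integration by parts gives
\begin{equation}\label{IntHa}
\int_0^\ell H_ar^{n-1}d\sigma=\frac{n-a}{n}\int_0^\ell r^{n-a-1}\left(\cos^a\theta+a\sin\theta\int_0^\theta\cos^{a-1}u\,du\right)d\sigma>0 .
\end{equation}
So (A3) holds for the weights considered here, although they may be negative near the neck.

\begin{proof}[Proof of Corollary \ref{CorQuot}]
On $\Omega$ we have $H_k=cH_l$ for some constant $c$. At an inflection point of the profile $\varepsilon=1/n$, so $H_k$, $H_l$ and $c$ are positive there. By (\ref{Ha}), $H_k$ and $H_l$ cannot vanish together. Hence $\varepsilon<1/k$ everywhere, and $E_1,\ldots,E_k>0$. On this cone (A2) is a standard consequence of Newton's inequalities.

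Now let the profile be increasing. The function $\Phi$ only multiplies $L$ by a positive constant, so we may ignore it. By (\ref{Ha}), $r^n(\kappa_1^k-c\kappa_1^l)$ is constant and $\delta F_n$ is a constant multiple of $(\kappa_1^k-c\kappa_1^l)/H_l$. So $\xi$ is a positive multiple of $\Xi/H_l$.

The equation $\kappa_1^{k-l}=c(1-l\varepsilon)/(1-k\varepsilon)$ gives
\[
\frac{d\log\kappa_1}{d\varepsilon}=\frac{1}{(1-k\varepsilon)(1-l\varepsilon)},\qquad
\frac{d}{d\varepsilon}\frac{H_a}{H_l}=\frac{(a-l)(k-a)\,\varepsilon\,\kappa_1^{a-l}}{(1-k\varepsilon)(1-l\varepsilon)^2}.
\]
By (\ref{Codazzi}), $\varepsilon>0$ and $\kappa_1$ is strictly decreasing along the profile. Hence $\varepsilon$ is strictly decreasing too. So $H_a/H_l$ is strictly increasing for $a\notin[l,k]$, constant for $a=l,k$, and decreasing for $l<a<k$. In particular, $\xi$ is non-decreasing. Finally, the identity $\sum_i\kappa_i^2\,\partial E_a/\partial\kappa_i=E_1E_a-(a+1)E_{a+1}$ gives
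\[
q=(l+1)\frac{E_k}{E_l}\,\frac{E_{l+1}}{E_l}-(k+1)\frac{E_{k+1}}{E_l},
\]
which is strictly decreasing.
\end{proof}

For the rest of the section let $F=H$ and $h=H/n$. The first integral found above shows that on $\cU_s$
\begin{equation}\label{Delaunay}
y=hr+Cr^{1-n},\qquad\kappa_1=h+\tau,\qquad\kappa_n=h-(n-1)\tau,
\end{equation}
where now $\tau=Cr^{-n}$. Here $h$ and $C$ are positive analytic functions of $s$. Let $\zeta$ be the normal velocity of the family $\cU_s$, so that $L\zeta=-H'(s)$.

\begin{lemma}\label{LemZeta}
The function $\zeta$ is strictly increasing along the profile.
\end{lemma}

\begin{proof}
Put $A=-h'(s)/h$ and $B=-C'(s)/C$. Lemma \ref{LemFlux} states that $B>0$ and $(n-1)A+B>0$.

Write the profile as a graph $z(r)$. Then $z_r=y/\sqrt{1-y^2}$ and $\zeta=-\phi\,\partial_sz$, so $(\zeta/\phi)_r=-\phi^{-3}\partial_sy$. In other words,
\[
(1-y^2)\zeta_r+U\zeta=V,\qquad U=yy_r=r\kappa_1\kappa_n,\qquad V=r(Ah+B\tau).
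\]
Both $\zeta$ and $r$ are smooth and even about the endpoints of the profile, where $r''\neq0$. So $\zeta$ is a smooth function of $r$ on the closed interval. Differentiating the equation and eliminating $\zeta$, we obtain
\begin{equation}\label{ZetaEq}
U(1-y^2)\zeta_{rr}-\left(U^2+(1-y^2)U_r\right)\zeta_r=UV_r-U_rV=-nr\tau\,\Psi,
\end{equation}
where
\[
\Psi=B\left(h^2+(n-1)\tau^2\right)+Ah\left((n-2)h+2(n-1)\tau\right)>\frac{B}{n-1}\left(h-(n-1)\tau\right)^2\geq0 .
\]
Also $U_r=y_r^2+yy_{rr}>0$. At a minimum point of $\zeta_r$ the first term of (\ref{ZetaEq}) vanishes, because either $\zeta_{rr}=0$ or $y=1$ there. Hence the minimum is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMCF}]
By Corollary \ref{CorQuot} with $k=1$ and $l=0$, Theorem \ref{ThmGlobal} applies. Rescale the unduloids to a fixed mean curvature. The half period is then proportional to $H(s)$, and the neck radius has negative derivative in $s$ by Lemma \ref{LemFlux}. So, by Lemma \ref{LemPeriod}, $\lambda_1$ has the sign of $-H'(s_0)$.

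If $H'(s_0)>0$, then $c=H(s)$ is an increasing change of parameter, and the claim follows from Theorem \ref{ThmGlobal}.

If $H'(s_0)\leq0$, then $\cU_{s_0}$ is unstable, and it is enough to show that $W$ has positive derivative at $s_0$. We have $\ip q\zeta=\ip1{L\zeta}\geq0$. By Lemma \ref{LemZeta} and (\ref{Cross}), $\ip q{P\zeta}<0$ and $\ip\xi{P\zeta}\geq0$. Therefore $\ip1\zeta>0$, and $\ip\xi\zeta\geq\ip1\zeta>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorMixed}]
Let $W_b(s)$ be the weighted volume of $\cU_s$ for $\Xi=E_b$. Since $W_1'=HW_0'$, we have $S_0=S_1$.

Let $1\leq b\leq n-2$ and put $\varrho=\int H_{b+1}\,d\mu/\int H_b\,d\mu>0$. By (\ref{Ha}) and (\ref{Delaunay}),
\[
H_b=\kappa_1^{b-1}\left(h-(b-1)\tau\right),\qquad H_{b+1}=hH_b-b\tau^2\kappa_1^{b-1}.
\]
Hence $\varrho<h$, and
\[
H_{b+1}-\varrho H_b=\kappa_1^{b-1}\left((h-\varrho)\left(h-(b-1)\tau\right)-b\tau^2\right).
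\]
The last factor is increasing along the profile. So this function crosses upwards, and it has mean zero. Here $w\,d\sigma$ is proportional to $d\mu$, so Lemma \ref{LemZeta} and (\ref{Cross}) give $\int H_{b+1}\zeta\,d\mu>\varrho\int H_b\zeta\,d\mu$. Thus $W_{b+1}'\leq0$ implies $W_b'<0$, and $S_{b+1}\subset S_b$.

For $n\leq7$, Pedrosa and Ritor\'e \cite{PR} proved that on every unduloid the second variation of area is negative for some function of mean zero. The operators $L_j$ in the proof of Lemma \ref{LemModes} are non-positive, so this means that $\lambda_{\cB}>0$. Hence $\lambda_*>0$ for every $b$.

Finally, let $n\geq20$. Up to a positive factor, $W_{n-2}$ is the integral (\ref{IntHa}) with $a=n-3$. As $s\to0$, this integral tends to its value on the cylinder of radius $d\sqrt{n-1}/\pi$, which is
\[
\frac{3(n-1)}{\pi^2n}\,d^3>0.288\,d^3 .
\]
As $s\to1$, it tends to its value on the hemisphere of radius $d$, which is
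\[
d^3\int_0^{\pi/2}\cos^{n-1}\theta\,d\theta\leq d^3\sqrt{\frac{\pi}{2(n-1)}}<0.288\,d^3 .
\]
To justify the second limit, rescale so that $h=1$. Then $C\to0$, and the range $[r_-,r_+]$ of $r$ tends to $[0,1]$. By concavity, $1-y$ is at least a fixed multiple of $\min(r-r_-,r_+-r)$. So we may pass to the limit in integrals of bounded functions against $d\sigma=dr/\sqrt{1-y^2}$. This applies to the right side of (\ref{IntHa}) and to the half period.

It follows that $W_{n-2}'<0$ on some interval.
\end{proof}

\section{Construction of an Oscillatory Instability}\label{SecExample}

We first find a linear problem with the required behaviour, and then realise it by a speed function.

\begin{proof}[Proof of Theorem \ref{ThmExample}]
\emph{Step 1: a model problem.} Let $w$ and $\beta$ be finite positive measures on $[0,d]$. For $f_0,c,\lambda\in\mathbb C$, let $f$ solve
\[
f(z)=f_0+\int_{[0,z]}(z-x)\left((\lambda f-c)\,dw-f\,d\beta\right)(x).
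\]
Write $f'(d)$ for the total mass of $(\lambda f-c)\,dw-f\,d\beta$. If $w$ and $\beta$ have smooth positive densities, the equation says that $(\lambda-L)f=c$ and $f'(0)=0$, where $L=w^{-1}(\partial_z^2+\beta)$. Let $\Delta(\lambda)$ be the determinant of the linear map
\[
(f_0,c)\mapsto\left(f'(d),\ \frac1d\int_0^df\,dz\right).
\]
This is an entire function. For smooth densities its zeros are the eigenvalues of $f\mapsto Lf-\frac1d\int Lf\,dz$ on Neumann functions with $\int f\,dz=0$. We want three properties:
\begin{enumerate}
\item[(a)] the solution with $\lambda=c=0$ and $f_0=1$ has $f'(d)<0$;
\item[(b)] the solution with $\lambda=0$, $c=1$ and $f'(d)=0$ has negative mean;
\item[(c)] $\Delta$ has an isolated non-real zero with positive real part.
\end{enumerate}

With $\delta_x$ denoting the unit mass at $x$, take $d>19$ and
\[
\beta=\frac{d}{d-1}\,\delta_1,\qquad w=\delta_0+\frac1{13}\delta_6+\frac1{26}\delta_{19}.
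\]
The solutions are piecewise linear, and (a) is clear. When $f'(d)=0$, the function $f$ is constant on $[19,d]$. So, without changing $\Delta$, we may replace the mean of $f$ by $\frac1d\int_0^{19}f\,dz+(1-\frac{19}d)f(19)$. As $d\to\infty$, this functional tends to $f(19)$, and $\beta$ tends to $\delta_1$. We check (b) and (c) for the limit problem.

In (b) we find $f(1)=-29/26$. The slope is $3/26$ on $(1,6)$ and $1/26$ on $(6,19)$. Hence $f(19)=-1/26<0$.

For (c), set $f'(d)=f(19)=0$. The jump conditions at $1$ and $19$ give $f(1)=f(6)+5f_0$ and $c=-2f(6)$. The conditions at $0$ and $6$ then become
\[
\lambda f_0=4f_0-f(6),\qquad\lambda f(6)=13f_0-3f(6).
\]
So the zeros are the roots $(1\pm i\sqrt3)/2$ of $\lambda^2-\lambda+1$. By continuity and Hurwitz's theorem, (a)--(c) hold for all large $d$. Fix such a $d$.

\emph{Step 2: smoothing.} Approximate $w$ and $\beta$ weakly by smooth positive densities that are constant near $0$ and near $d$. By Gronwall's inequality and the Arzel\`a--Ascoli theorem, $f$ and $f'(d)$ converge, locally uniformly in $\lambda$. So (a)--(c) persist.

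For the measure $\beta$ of Step 1, the infimum of $\int f'^2dz/\int f^2d\beta$ over $H^1_0$ equals $1$. This infimum is continuous under weak convergence, because $H^1_0$ embeds compactly in $C^0$. So we may multiply the smooth density $\beta$ by a constant close to $1$ and assume that
\[
\varphi''+\beta\varphi=0,\qquad\varphi(0)=\varphi(d)=0,
\]
has a solution that is positive on $(0,d)$.

\emph{Step 3: the speed.} For small $\epsilon>0$, let $\Omega$ have the profile $\rho=1+\epsilon\int_0^z\varphi$. Its even extension is smooth, and
\[
\frac{d\kappa_1}{dz}=-\epsilon\varphi\,(1+O(\epsilon)),\qquad\frac{d\kappa_n}{dz}=\epsilon\varphi\,(\beta+O(\epsilon)).
\]
So $\kappa_1$ is strictly decreasing, with non-degenerate critical points at the two ends. Every smooth even periodic function of $z$ is therefore a smooth function of $\kappa_1$. Write $\kappa_n=\Gamma(\kappa_1)$ and $1/w=M(\kappa_1)$ with $\Gamma$ and $M$ smooth on $\R$.

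Near the curvature vectors of $\Omega$, the smallest principal curvature $\kappa_{\min}$ is separated from the others. Let $x$ be the mean of the others, and define
\[
F(\bm\kappa)=1+M(x)\left(\kappa_{\min}-\Gamma(x)\right).
\]
This function is smooth and symmetric there. On $\Omega$ we have $F=1$, $F_n=1/w$ and $(n-1)F_1=(\beta+O(\epsilon))/w$. So $\Omega$ is stationary and (A1)--(A3) hold.

As $\epsilon\to0$, the coefficients of the operator $L$ of $\Omega$, written in the variable $z$, tend uniformly to those of $w^{-1}(\partial_z^2+\beta)$. The density of $d\mu$ tends to a constant. Hence the analogues of (a)--(c) hold on $\Omega$ for small $\epsilon$. By Lemma \ref{LemPeriod}, (a) gives $\lambda_1<0$. Property (b) gives $W'(c_*)<0$. Property (c) gives a conjugate pair of non-real eigenvalues of $\cA_0$ with positive real part, so $\Omega$ is unstable by Lemma \ref{LemReduce}(1).
\end{proof}

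\appendix

\section{A Monotone Quantity for Unduloids}

Here we prove the facts about the constants in (\ref{Delaunay}) that were used in Section \ref{SecMixed}. The method is to show that a quotient of gamma functions is completely monotone by studying its logarithm, as in \cite{BI}.

\begin{lemma}\label{LemFlux}
Along the family $\cU_s$, each of $h\rho(0)$, $Ch^{n-1}$ and $C$ has negative derivative.
\end{lemma}

\begin{proof}
Put $N=n-1$ and $Y(x)=(Nx+x^{-N})/n$. The function $Y$ is convex, with minimum $Y(1)=1$ and $Y''(1)=N$. We can write $y=e^{-t}Y(r/r_0)$, where $t>0$ and
\[
h=\frac{Ne^{-t}}{nr_0},\qquad C=\frac{e^{-t}r_0^N}{n}.
\]
Let $x_-<1<x_+$ solve $Y=e^t$. Then $s=(x_+-x_-)/(x_++x_-)$, so $ds/dt>0$. The quantities $h\rho(0)$ and $Ch^N$ are constant multiples of $e^{-t}x_-$ and $e^{-nt}$. This proves the first two claims.

The half period is $d=r_0D(t)$, where
\[
D(t)=\int_{x_-}^{x_+}\frac{Y\,dx}{\sqrt{e^{2t}-Y^2}} .
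\]
The function $D$ extends continuously to $t=0$, with $D(0)=\pi/\sqrt N$. Since $nC=d^N(e^{t/N}D)^{-N}$, we must show that $e^{t/N}D(t)$ has positive derivative.

For $p>1$, Tonelli's theorem gives the Laplace transform
\[
\hat D(p)=\int_0^\infty Y(x)^{-p}\,dx\int_0^\infty\frac{e^{-pu}\,du}{\sqrt{e^{2u}-1}} .
\]
Up to factors of the form $k_1k_2^{\,p}$ with $k_1,k_2>0$, these integrals are the beta functions $\mathrm B(\frac{Np+1}n,\frac{p-1}n)$ and $\mathrm B(\frac{p+1}2,\frac12)$. By the duplication formula for Euler's gamma function,
\[
\left(p+\tfrac1N\right)\hat D(p)=k_1k_2^{\,p}\,\frac{\Gamma\left(\frac{p-1}n\right)\Gamma\left(\frac{Np+n+1}n\right)}{\Gamma\left(\frac p2\right)\Gamma\left(\frac p2+1\right)} .
\]
We now use the formula
\[
\frac{d^2}{dp^2}\log\Gamma(ap+b)=\int_0^\infty te^{-pt}\frac{e^{-bt/a}}{1-e^{-t/a}}\,dt .
\]
It shows that the second derivative of $\log((p+\frac1N)\hat D)$ is $\int_0^\infty te^{-pt}\Theta(t)\,dt$, where
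\[
\Theta(t)=\frac{e^t}{1-e^{-nt}}+\frac{e^{-t/N}}{e^{nt/N}-1}-\coth t .
\]

We claim that $\Theta>0$. Let $\mathbb E$ denote the average over the points $x_1=-nt$ and $x_2=nt/N$ with weights $1/n$ and $N/n$, so that $\mathbb Ex=0$. The functions $f(x)=e^{-x/n}$ and $g(x)=x/(e^x-1)$ are convex and decreasing, and both equal $1$ at $0$. We have
\[
t\Theta(t)+t\coth t=\mathbb E[fg]=\mathbb Ef\,\mathbb Eg+\frac N{n^2}\left(f(x_1)-f(x_2)\right)\left(g(x_1)-g(x_2)\right).
\]
By Jensen's inequality, $\mathbb Ef\geq1$ and $\mathbb Eg\geq1$. Moreover,
\[
f(x_1)-f(x_2)=\int_{-t/N}^te^u\,du\geq\frac{nt}N,\qquad g(x_1)-g(x_2)\geq g(x_1)-1\geq\frac{nt}2 .
\]
Hence $\mathbb E[fg]\geq1+t^2/2$. Since $t\coth t\leq1+t^2/3$, the claim follows.

As $\mathbb Ex=0$, we also have $\mathbb E[fg]=1+O(t^2)$. So $\Theta_1=\Theta/t$ is positive, bounded near $0$, and $O(e^t)$. The function $\log((p+\frac1N)\hat D)-\hat\Theta_1$ has zero second derivative and tends to $\log D(0)$ as $p\to\infty$. Therefore
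\[
\left(p+\tfrac1N\right)\hat D=D(0)\exp\hat\Theta_1 .
\]
Let $\Upsilon=\sum_{j\geq1}\Theta_1^{*j}/j!$, where the powers are convolution powers. This function is continuous and positive on $(0,\infty)$. Inverting the Laplace transform gives
\[
e^{t/N}D(t)=D(0)\left(1+\int_0^te^{u/N}\Upsilon(u)\,du\right),
\]
which has positive derivative.
\end{proof}

The following consequence was conjectured by Hartley in \cite[Section 2]{Hartley18}.

\begin{corollary}
For every $n\geq2$, the quantity $H^{n+1}\Vol$ is strictly increasing along the family $\cU_s$.
\end{corollary}

\begin{proof}
By (\ref{Delaunay}), $(r^n\phi)'=nr^{n-1}-((n+1)hr^n+C)y$. Integrating over the profile gives
\[
n|\cU_s|=(n+1)H\Vol+|\Sn|\,Cd .
\]
Now differentiate in $s$ and use the first variation formula $|\cU_s|'=H\Vol'$. We obtain $(H^{n+1}\Vol)'=-|\Sn|\,d\,H^nC'>0$.
\end{proof}

\end{document}
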